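\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\OO}{\mathcal O}
\newcommand{\bs}{\backslash}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\fl}[1]{\lfloor #1\rfloor_\Gamma}
\newcommand{\dg}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title{Regular continued fractions for Shimura curves and their periodicity: the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
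\maketitle

\begin{abstract}
Bekki attached to the $(2,3,7)$-triangle group a continued fraction, convergent after a regularization, whose periods give fundamental relative units. We show that for every compact Shimura curve the classical continued fraction algorithm has this property, once the integer part is replaced by a suitable step function. The partial quotients are positive algebraic integers from a finite set, convergence holds in the ordinary sense, and Serret's theorem holds without exceptions. A variant reaches every quadratic extension of number fields of relative unit rank one. We also determine exactly where Bekki's continued fraction diverges.
\end{abstract}

\section{Introduction}

Put $\eta:=2\cos(2\pi/7)$, and let $\varepsilon=1.6355\ldots$ be the larger root of $X^2-(\eta+1)X+1$. Every $z\in(1,\varepsilon^2]$ has a convergent expansion
\begin{equation}\label{explicit}
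z=1+\cfrac{\eta+3}{\eta^{-1}+\cfrac{(\eta+1)^2\varepsilon^{2k_1-1}}{1+\cfrac{\eta+3}{\eta^{-1}+\cfrac{(\eta+1)^2\varepsilon^{2k_2-1}}{1+\cdots}}}}
\end{equation}
in which the integers $k_j\ge0$ are fixed by requiring each tail $1+\cdots$ to lie in $(1,\varepsilon^2]$ again. It is eventually periodic exactly at the hyperbolic fixed points of a copy of the triangle group $\Delta(2,3,7)$, and its least period then gives a fundamental relative unit over $\Q(\eta)$ (Proposition \ref{p237}). Our purpose is to show that every compact Shimura curve $\Gamma\bs\mathfrak h$ carries such an expansion, and that it can be produced by the classical rule
\begin{equation}\label{rule}
\alpha_0=a_0+\cfrac1{a_1+\cfrac1{a_2+\cdots}},\qquad
a_j=\fl{\alpha_j},\qquad \alpha_{j+1}=\frac1{\alpha_j-a_j}.
\end{equation}
Here $\fl{\cdot}$ is a function with finitely many steps, whose values are positive algebraic integers (Theorem \ref{main}).

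For the usual integer part, Lagrange's theorem identifies the eventually periodic expansions with the real quadratic irrationals, and the product of the $\alpha_j$ over a least period is a fundamental unit. Serret's theorem adds that two irrationals have a common tail exactly when they are equivalent under $GL_2(\Z)$. Bekki \cite[Theorem 3.4.5]{B} proved an analogue of the first two statements for $\Delta(2,3,7)$ by coding geodesics $\beta\to\alpha$. His expansion depends on the auxiliary point $\beta$, has partial numerators other than $1$, and may diverge; it is a regularized sequence of convergents that always converges.

Theorem \ref{main} removes these three restrictions, together with the restriction to one curve, and includes Serret's theorem. For $\Delta(2,3,7)$ the partial quotients can be taken in the field $\Q(\sqrt\eta)$ that Bekki uses. Theorem \ref{geod} is a version in which $\beta$ is kept and the base field may have a complex place. With it, all quadratic extensions of relative unit rank one are covered.

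The proof of Theorem \ref{main} has three parts. We first select nested arcs around a point from the translates of one arc, by a rule that eventually forgets where it started. This gives an interval map with the required periods. Next we choose frames in which the matrices of this map are positive, and factor them into continued fraction steps with positive integral partial quotients. Finally we rescale the frames slowly along orbits. This leaves enough room to place all intermediate states of the algorithm in disjoint intervals, so that $\alpha_j$ alone determines $a_j$.

\paragraph{Remark on earlier work}
The closest work is \cite{B}, which builds on Katok's reduction theory \cite{K}. In \cite{B17} Bekki treats extensions of relative rank one in general, with a sequence of matrices in $SL_n(\Z)$ as output.

Piecewise M\"obius maps that reproduce the orbits of a Fuchsian group go back to Bowen--Series \cite{BS}. What we call the tail property was proved for their maps by Morita and named strong orbit equivalence by Pit; see \cite[Section 2]{SY}, where its consequence for periodicity is also given. Their construction needs a special fundamental domain, which $\Delta(2,3,7)$ does not have \cite[Theorem 1]{SY}, so we give a direct one. Dehornoy--Pinsky \cite{DP} code the closed geodesics of cocompact triangle groups bijectively, up to one exception. For Lagrange theorems in other settings see Lukyanenko--Vandehey \cite{LV}, on certain lattices with cusps, and Wang--Deng \cite{WD}, on partial quotients in real quadratic fields.

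Our factorization rests on the bounded generation theorem of Morgan--Rapinchuk--Sury \cite{MRS}. Jordan--Zaytman \cite{JZ} used units to prove that integral factorizations are Zariski dense. We need, in addition, positivity and density at a real place.

In summary, we obtain
\begin{enumerate}[(1)]
\item a regular continued fraction \eqref{rule} for every compact Shimura curve, satisfying the theorems of Lagrange and Serret and giving fundamental units (Theorem \ref{main});
\item convergent continued fractions for all quadratic extensions of relative unit rank one (Theorem \ref{geod} and Corollary \ref{allK});
\item for $\Delta(2,3,7)$, the formula \eqref{explicit}, and the fact that Bekki's continued fraction diverges on exactly one orbit (Proposition \ref{div}).
\end{enumerate}

\section{Preliminaries on Shimura curves}

Let $F$ be a number field, $v$ an archimedean place, and $\Bbbk:=F_v$. Let $A$ be a quaternion division algebra over $F$, split at $v$ and ramified at all other archimedean places. Let $\OO\subset A$ be any $\OO_F$-order, and $\Gamma:=\OO^1$ its group of elements of reduced norm one. We regard $A$ as an $F$-subalgebra of $M_2(\Bbbk)$, always by an embedding with algebraic entries. Then $\Gamma$ is discrete and cocompact in $SL_2(\Bbbk)$ \cite[Chapter 8]{MR}, and so all its orbits in $\PP(\Bbbk)$ are dense. When $\Bbbk=\R$, the quotient $\Gamma\bs\mathfrak h$ of the upper half-plane is a compact Shimura curve.

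\subsection{Quadratic points and units}

We call $\alpha\in\PP(\Bbbk)$ \emph{quadratic} if an element of $A\smallsetminus F$ fixes it. In the setting of \cite{B} this is condition (i) of Theorem 3.4.5 there. Write $\Gamma_\alpha$ for the stabilizer of $\alpha$; it is $\{\pm1\}$ unless $\alpha$ is quadratic. Let $K_\alpha\subset A$ be the subalgebra preserving the line $\alpha\subset\Bbbk^2$, and let $\rho_\alpha:K_\alpha\to\Bbbk$ give the eigenvalue on that line. The next lemma is standard; compare \cite[Lemma 2.2.3]{B}.

\begin{lem}\label{quad}
Let $\alpha$ be quadratic.
\begin{enumerate}[$(1)$]
\item $K_\alpha$ is a quadratic field extension of $F$, and it preserves a second line $\alpha'$.
\item $\Gamma_\alpha$ is the group of units of relative norm one in the order $K_\alpha\cap\OO$. It has rank one, and its torsion subgroup is the kernel of $|\rho_\alpha|$.
\item The orbit $\Gamma(\alpha,\alpha')$ has finitely many points in each compact subset of $\{(x,y)\in\PP(\Bbbk)^2\mid x\ne y\}$.
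\end{enumerate}
\end{lem}

\begin{proof}
The homomorphism $\rho_\alpha$ is injective because $K_\alpha$ is a division algebra. So $K_\alpha$ is a field, quadratic over $F$ and split at $v$, which gives (1). No other archimedean place splits in $K_\alpha$, since $A$ ramifies there. Dirichlet's theorem gives the rank. An element of relative norm one has absolute value $1$ over the non-split places, so Kronecker's theorem gives the torsion. The geodesic joining $\alpha'$ to $\alpha$ is therefore covered by the $\Gamma_\alpha$-translates of a compact segment, and (3) follows from proper discontinuity.
\end{proof}

A \emph{fundamental unit at $\alpha$} is a number $\rho_\alpha(\gamma)$, where $\gamma$ generates $\Gamma_\alpha$ modulo torsion. If $\Bbbk=\R$, the torsion is $\{\pm1\}$.

\begin{lem}\label{field}
There are a number field $E\subset\Bbbk$ of unit rank at least two and an embedding with $\OO\subset M_2(\OO_E)$. For $\Delta(2,3,7)$ one can take $E=\Q(\sqrt\eta)$.
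\end{lem}

\begin{proof}
Let $A\subset M_2(L)$ for a number field $L\subset\Bbbk$. The lattice $\OO\cdot\OO_L^2$ is $\OO$-stable and isomorphic to $\OO_L\oplus\mathfrak a$ for an ideal $\mathfrak a$. Write $\mathfrak a^m=(x)$, with $x>0$ if $\Bbbk=\R$. The lattice becomes free over any $E\supset L(x^{1/m})$, and we can enlarge $E$ to obtain the rank.

For $\Delta(2,3,7)$ we have $F=\Q(\eta)$ and may take $L=\Q(\sqrt\eta)$, of unit rank three. Its discriminant divides $2^67^4$, so its Minkowski bound is less than $10$. The primes $2,3,5$ are inert in $F$. Since $(\eta^2+\eta-1)^2-\eta=2$ and $(\eta+1)^2-\eta$ has norm $7$, the primes of $L$ above $2$ and $7$ are principal. Thus $L$ has class number one.
\end{proof}

We fix such a field $E$ and put $R:=\OO_E$.

\subsection{Factorization of matrices}

Put $\dg x:=\mat x110$. If $\alpha_j=a_j+1/\alpha_{j+1}$ for all $j$, then
\begin{equation}\label{eigen}
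\dg{a_j}\cdots\dg{a_{j+p-1}}\binom{\alpha_{j+p}}1=\alpha_{j+1}\cdots\alpha_{j+p}\binom{\alpha_j}1 .
\end{equation}
Throughout the paper $n:=47$; any larger odd number would do. A \emph{factorization} of $M=\mat abcd\in SL_2(\C)$ is an identity $M=\dg{x_0}\cdots\dg{x_n}$. Let $p_j/q_j$ be the convergents of $[x_0;x_1,\dots,x_n]$, so that
\[
q_{-1}=0,\quad q_0=1,\quad q_{n-1}=d,\quad q_n=c.
\]
If $d\ne0$, any nonzero values of $q_1,\dots,q_{n-2}$ belong to exactly one factorization:
\begin{equation}\label{param}
x_j=\frac{q_j-q_{j-2}}{q_{j-1}}\quad(1\le j\le n),\qquad
x_0=\frac bd-\sum_{j=1}^{n-1}\frac{(-1)^{j-1}}{q_{j-1}q_j}.
\end{equation}
Indeed, $x_1,\dots,x_n$ produce the correct bottom row, and changing $x_0$ adds a multiple of that row to the top row. If $M\in SL_2(R)$ and $x_1,\dots,x_n\in R$, then also $x_0\in R$.

\begin{lem}\label{chain}
Let $M\in SL_2(R)$ with $cd\ne0$.
\begin{enumerate}[$(1)$]
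\item $M$ has a factorization over $R$ with $q_1\cdots q_{n-2}\ne0$. If $E\subset\R$ and $c,d>0$, these $q_j$ can be taken positive.
\item Multiplying $q_1,\dots,q_{n-2}$ by arbitrary elements of a suitable subgroup of finite index in $R^\times$ gives again a factorization over $R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A \emph{move} adds to one entry of a pair an $R$-multiple of the other entry. Since $R^\times$ is infinite, every matrix of $SL_2(R)$ is a product of at most nine elementary matrices \cite[Theorem 1.1]{MRS}. So at most nine moves lead from $(c,d)$ to $(0,1)$. Stop at the first pair with a unit entry. No entry has vanished so far, because an entry can become zero only when the other is already a unit. Two more moves lead to $(1,1)$. Thus $(c,d)$ is joined to $(1,1)$ by at most $11$ moves through pairs with nonzero entries.

In the real case, rotate each pair of this path into the positive quadrant by a power of $(x,y)\mapsto(y,-x)$. This rotation preserves moves, so a move inside one quadrant remains a move. A move between two quadrants can be rotated into one between $(x,y)$ and $(-z,y)$ with $x,y,z>0$, and we must then join $(x,y)$ to $(y,z)$. As $yR$ is dense in $\R$, there is $z'\equiv z \pmod y$ with $0<z'<y$. The four moves
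\[
(x,y)\to(y-z',y)\to(y-z',z')\to(y,z')\to(y,z)
\]
stay in the positive quadrant. Hence at most $44$ moves through positive pairs join $(c,d)$ to $(1,1)$.

In either case, merge consecutive moves on the same entry and add trivial moves, to obtain $n-1$ moves acting alternately on the first and second entries. Call the entries they produce $q_{n-2},\dots,q_0$. Then $q_0=1$ and $q_j\equiv q_{j-2}\pmod{q_{j-1}}$ for $1\le j\le n$, so \eqref{param} lies in $R$.

(2) These congruences survive multiplication by units congruent to $1$ modulo $q_1\cdots q_{n-1}$.
\end{proof}

Call a real factorization \emph{positive} if all $x_j>0$, and put
\[
\Omega:=\left\{\mat abcd\in SL_2(\R)\ \middle|\ a,d>1,\ b,c>0\right\}.
\]

\begin{prop}\label{dense}
Every $M\in\Omega$ has a positive factorization. If $E\subset\R$ and $M\in\Omega\cap SL_2(R)$, those over $R$ are dense among all positive factorizations of $M$.
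\end{prop}

\begin{proof}
Choose $1=q_0<q_2<\dots<q_{n-1}=d$ and $0<q_1<q_3<\dots<q_n=c$. Then $x_1,\dots,x_n>0$. As $q_1\to c$, the number $x_0$ tends to $b/d-(1-1/d)/c=(a-1)/c>0$.

The positive elements of a subgroup of finite index in $R^\times$ form a subgroup of $\R_{>0}$ of rank at least two, which is dense. By Lemma \ref{chain}, the vectors $(q_1,\dots,q_{n-2})$ of factorizations over $R$ are therefore dense in $\R_{>0}^{n-2}$. The second assertion follows from the continuity of \eqref{param}.
\end{proof}

We shall also need to move all the intermediate complete quotients of a factorization.

\begin{lem}\label{path}
Let $\Omega_0\subset\Omega$ be compact. There is $\kappa>0$ such that each $M\in\Omega_0$ has a smooth path $(x_j(t))_j$, $0\le t\le1$, of positive factorizations along which the functions
\[
f_j(t):=\log[x_j(t);x_{j+1}(t),\dots,x_n(t),1]\qquad(1\le j\le n)
\]
satisfy $|f_j|\le\kappa$, $|f_j'|\ge1/\kappa$, and $|f_i'-f_j'|\ge1/\kappa$ for $i\ne j$.
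\end{lem}

\begin{proof}
Put $w_{n+1}=w_{n+2}=1$ and $w_j=x_jw_{j+1}+w_{j+2}$. Then $f_j=\log(w_j/w_{j+1})$, $w_0=a+b$ and $w_1=c+d$. Divide the identity $q_jw_{j+1}+q_{j-1}w_{j+2}=w_1$ by $w_{j+1}w_{j+2}$ and take the alternating sum over $0\le j\le n$. This gives
\begin{equation}\label{hyper}
\sum_{j=1}^{n+1}\frac{(-1)^j}{w_jw_{j+1}}=\frac c{c+d}.
\end{equation}
A matrix of determinant one with $c+d\neq0$ is determined by $a+b$, $c+d$ and $c$. So the positive factorizations of $M$ correspond to the solutions $(w_2,\dots,w_n)$ of \eqref{hyper} with $w_j>w_{j+2}$ for $0\le j\le n$.

Use the coordinates $\log w_j$, $2\le j\le n$. The partial derivatives of the left side of \eqref{hyper} are $\pm w_j^{-1}(w_{j+1}^{-1}-w_{j-1}^{-1})$, and all $n-1$ of them are nonzero. Each of $df_j$ and $df_i-df_j$ has between one and four nonzero coefficients, and hence is not identically zero on the tangent space of \eqref{hyper}. At a positive factorization of $M$, choose a tangent vector on which none of them vanishes. The implicit function theorem gives paths with the required bounds, uniformly for all matrices near $M$. We conclude by compactness.
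\end{proof}

\section{Regular continued fraction for $\Gamma\bs\mathfrak h$}

In this section $\Bbbk=\R$.

\subsection{Notation}\label{notation}

For open arcs of $\PP(\R)$, write $J\Subset I$ if $\overline J\subset I$. The orientation of $\PP(\R)$ gives each arc a left and a right endpoint.

\begin{lem}\label{fill}
There is an arc $H$, bounded by a quadratic point $\alpha$ and by $\alpha'$, such that every $x\in H$ lies in some $\gamma H\Subset H$ with $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
Let $V$ be the nonempty open set of $h\in SL_2(\R)$ with $0\in h(0,\infty)\Subset(-1,1)$. The geodesic flow on the compact space $\Gamma\bs SL_2(\R)$ has a dense orbit, and its closed orbits are dense. So for each $r>0$ some closed orbit meets every ball of radius $r$, for the metric induced by a left invariant one. For small $r$, such an orbit meets $\Gamma gV$ for every $g$. Let $\Gamma g_0$ lie on it, and put $H:=g_0(0,\infty)$. For every $g$ there is then $\gamma\in\Gamma$ with $g0\in\gamma H\Subset g(-1,1)$. Take $g$ with $g(-1,1)=H$ and $g0=x$.
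\end{proof}

Put $\mathcal I:=\{\gamma H\mid\gamma\in\Gamma\}$. Lemma \ref{quad} gives two facts.
\begin{enumerate}[(a)]
\item For each $r>0$, only finitely many arcs of $\mathcal I$ have their endpoints at spherical distance at least $r$.
\item An arc of $\mathcal I$ is determined by its left endpoint, and also by its right endpoint.
\end{enumerate}
We conjugate the embedding of Lemma \ref{field} so that $H=(0,\infty)$. Thus $h\OO h^{-1}\subset M_2(R)$ for some $h\in SL_2(\R)$ with algebraic entries. The stabilizer of $H$ is generated up to sign by an element $\gamma_0:x\mapsto\lambda x$ with $\lambda>1$.

\subsection{The algorithm of nested arcs}

\begin{dfn}
Let $x\in I\in\mathcal I$. Among the arcs $J\in\mathcal I$ with $x\in J\Subset I$, the one whose right endpoint lies furthest to the right in $I$ is the \emph{successor} of $I$ at $x$. A \emph{chain} at $x$ is a sequence of arcs, each the successor of the one before.
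\end{dfn}

The successor exists by Lemma \ref{fill} and (a), and is unique by (b). By (a), every chain at $x$ shrinks to $x$.

\begin{lem}\label{merge}
Any two chains at $x$ have a common arc, and hence a common tail.
\end{lem}

\begin{proof}
After dropping initial terms, both chains lie in a small arc $V\ni x$, which we view as a bounded interval. By (a) and (b), the arcs $J\in\mathcal I$ with $x\in J\subset V$ can be listed as $J_j=(l_j,r_j)$ with $r_1>r_2>\cdots$, and $l_j\to x$. The successor of $J_j$ is $J_i$, where $i>j$ is least with $l_i>l_j$.

Call $i$ a record if $l_i>l_j$ for all $j<i$. There are infinitely many records, since $l_j<x$ and $l_j\to x$. A chain cannot jump over a record. So both chains contain $J_i$ for every sufficiently large record $i$.
\end{proof}

Let $D\subset\PP(\R)$, and let $S:D\to D$ have the form $Sx=G(x)^{-1}x$ with $G(x)\in\Gamma$. Put $B_j(x):=G(x)G(Sx)\cdots G(S^{j-1}x)$. We say that $S$ has the \emph{tail property} if the $B_j(x)$, $j\ge0$, are distinct up to sign for each $x$, and if for $\gamma\in\Gamma$ and $x,\gamma x\in D$ there is $l\in\Z$ with
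\begin{equation}\label{tail}
\gamma B_j(x)=\pm B_{j+l}(\gamma x)\quad\text{for all large }j.
\end{equation}

\begin{lem}\label{formal}
Suppose $S$ has the tail property. Two points of $D$ are $\Gamma$-equivalent if and only if their $S$-orbits meet. The orbit of $x$ is eventually periodic if and only if $x$ is quadratic. If $l$ is its least period, then $B_{j+l}(x)B_j(x)^{-1}$ generates $\Gamma_x/\{\pm1\}$ for large $j$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{tail}. For $\gamma\in\Gamma_x$, \eqref{tail} defines an injective homomorphism $\gamma\mapsto l$ from $\Gamma_x/\{\pm1\}$ to $\Z$. Its positive values are eventual periods of the orbit. Conversely, if $l$ is an eventual period, then $B_{j+l}(x)B_j(x)^{-1}$ is independent of large $j$, fixes $x$, and is sent to $l$. Now use Lemma \ref{quad}.
\end{proof}

In the next two statements, a \emph{step function} is constant on each of finitely many intervals $(s,t]$ with algebraic endpoints.

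\begin{prop}\label{S}
Let $D:=(0,\lambda]$. There is a step function $G:D\to\Gamma$ such that $Sx:=G(x)^{-1}x$ maps $D$ to itself, and the following hold.
\begin{enumerate}[$(1)$]
\item $S$ has the tail property.
\item There is a smooth map $\Phi:\overline D\to SL_2(\R)$ with $\Phi(x)1=x$, such that the matrices $\Phi(x)^{-1}G(x)\Phi(Sx)$ lie in a compact subset $\Omega_1$ of $\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Cover $[1,\lambda]$ by finitely many arcs $J\Subset H$ of $\mathcal I$. For some $r>0$, each $[x,x+r]$ with $x\in[1,\lambda]$ lies in one of them, and hence in the successor $J(x)$ of $H$ at $x$. By (a), only finitely many arcs occur as $J(x)$. Among those with left endpoint less than $x$, the arc $J(x)$ has the largest right endpoint. So $J(x)=G(x)H$ for a step function $G$ on $(1,\lambda]$. We take $G(x)$ with positive entries, as $J(x)\Subset H$ allows.

Since $x\le G(x)\infty-r$, the numbers $G(x)^{-1}x$ are bounded. After multiplying $G$ on the right by a power of $\gamma_0$, they lie in $D$. On $(0,1]$ put $G(x):=\gamma_0^{-1}$, with positive diagonal.

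(1) A nonempty product of values of $G$ is a nontrivial power of $\gamma_0$ or has positive entries, so it is not $\pm1$. In passing from $j$ to $j+1$, the arc $B_j(x)H$ is unchanged if $S^jx\le1$, and is replaced by its successor at $x$ otherwise. The second case occurs infinitely often, so these arcs run through a chain. For each arc $I$ of the chain there is $j$ with
\[
B_j(x)H=I,\qquad B_j(x)^{-1}x\in(1,\lambda],
\]
and these conditions determine $B_j(x)$ up to sign. By Lemma \ref{merge}, applied at $\gamma x$, we get $\gamma B_j(x)=\pm B_{j'}(\gamma x)$ for some $j,j'$. Then $S^jx=S^{j'}\gamma x$, and \eqref{tail} follows.

(2) For small $r_0>0$, every value of $G$ maps $[-r_0,\infty]$ into $(-r_0,\infty]$. In the coordinate $y=x+r_0$ its entries therefore satisfy $a,b,d>0$ and $c\ge0$. It suffices to construct $\Phi$ in this coordinate. Put $\Phi_0(y):=y^{-1/2}\mat y011$. If $y=Gy'$, then
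\[
\Phi_0(y)^{-1}G\,\Phi_0(y')=\mat\mu\nu0{\mu^{-1}},\qquad
\mu^2=\frac{(ay'+b)(cy'+d)}{y'}\ge1+\frac{bd}{y'},\quad\mu>0.
\]
As $y,y'\in[r_0,\lambda+r_0]$, the number $\nu$ is bounded and $\mu$ lies in a compact subset of $(1,\infty)$. Put
\[
\Phi:=\Phi_0\cdot\frac1{\sqrt2}\mat NN{-1/N}{1/N}.
\]
Then $\Phi(y)1=y$, and
\[
\Phi(y)^{-1}G\,\Phi(y')=\frac12\mat{\mu+\mu^{-1}}{\mu-\mu^{-1}}{\mu-\mu^{-1}}{\mu+\mu^{-1}}+O(N^{-2}).
\]
This proves (2) for large $N$.
\end{proof}

The next lemma supplies the slowly varying scale.

\begin{lem}\label{scale}
For every $\xi>0$ there is a step function $\tau:D\to\Z_{\ge0}$ with $|\tau(Sx)-\tau(x)|\le1$, all of whose level sets have Lebesgue measure at most $\xi$.
\end{lem}

\begin{proof}
Cut $D$ into short intervals. Let $\phi$ take the value $0$ or $1$ on each, independently and with equal probabilities. Put $\tau:=\sum_{j=0}^{N-1}\phi\circ S^j$. Then $|\tau\circ S-\tau|=|\phi\circ S^N-\phi|\le1$.

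By Lemma \ref{formal}, for almost every $(x,x')\in D^2$ the $2N$ points $S^jx,S^jx'$ $(0\le j<N)$ are distinct. Once they lie in distinct intervals, the probability that $\tau(x)=\tau(x')$ is $\binom{2N}N4^{-N}\le N^{-1/2}$. So for a fine enough partition the expected measure of $\{(x,x')\mid\tau(x)=\tau(x')\}$ is at most $2\lambda^2N^{-1/2}$. For large $N$, some $\phi$ makes this measure at most $\xi^2$.
\end{proof}

\subsection{Convergence and periodicity}

\begin{thm}[Lagrange's and Serret's theorems for $\Gamma\bs\mathfrak h$]\label{main}
Let $\Gamma\bs\mathfrak h$ be a compact Shimura curve, and let $E\subset\R$ be any field as in Lemma \ref{field}. There are an embedding with $\OO\subset M_2(\OO_E)$, a finite union $Y\subset(0,\infty)$ of bounded intervals, an open interval $\emptyset\ne U\subset Y$, and a function
\[
\fl{\cdot}:Y\to\OO_E\cap(0,\infty),
\]
constant on each of finitely many intervals with algebraic endpoints, such that $y\mapsto1/(y-\fl y)$ maps $Y$ to itself. For every $\alpha=\alpha_0\in U$, the rule \eqref{rule} has the following properties.
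\begin{enumerate}[$(1)$]
\item The convergents $[a_0;a_1,\dots,a_j]$ tend to $\alpha$ exponentially fast, uniformly in $\alpha$.
\item The sequence $(a_j)$ is eventually periodic if and only if $\alpha$ is quadratic.
\item If $p$ is its least period, then $\alpha_{j+1}\cdots\alpha_{j+p}$ is a fundamental unit at $\alpha$ for all large $j$.
\item Two points of $U$ have expansions with a common tail if and only if they are $\Gamma$-equivalent.
\end{enumerate}
\end{thm}

As in \cite{B}, an arbitrary real number is first moved into $U$ by an element of $\Gamma$. By (4), the tail of the expansion does not depend on this element. The least periods, up to cyclic shift, correspond bijectively to the $\Gamma$-orbits of quadratic points.

\begin{proof}
We work in the coordinate of Section \ref{notation} until the last step. Put $\Delta(s):=\operatorname{diag}(e^{-s/2},e^{s/2})$. Choose $\delta>0$ and a compact set $\Omega_0\subset\Omega$ whose interior contains $\Delta(s)\Omega_1$ for all $|s|\le2\delta$. Let $\kappa$ be given by Lemma \ref{path}. We shall take $\xi$ small, then $\tau$ from Lemma \ref{scale}, and then a length $\ell$ small. The constants in $O(\cdot)$ do not depend on $\xi$, $\tau$ or $\ell$.

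\medskip\noindent\emph{Step 1: cells and frames.}
Partition $D$ into intervals $(s,t]$, called cells, with algebraic endpoints and lengths in $[\ell/2,\ell]$, on which $G$ and $\tau$ are constant. Each level set of $\tau$ contains at most $2\xi/\ell$ cells. We can therefore attach to the cells $P$ numbers
\[
s_P\in[\delta\tau(P),\,\delta\tau(P)+\delta)
\]
whose mutual distances are at least $\delta\ell/(2\xi)$.

Call $(P,Q)$ a \emph{transition} if $SP\cap Q\ne\emptyset$. Then $|s_P-s_Q|<2\delta$. Since the derivative of $S$ is bounded, each cell starts $O(1)$ transitions.

The group $SL_2(R)$ is dense in $SL_2(\R)$, because $R$ is dense in $\R$. Pick $x_P\in P$, and choose $C_P\in h^{-1}SL_2(R)$ very close to $\Phi(x_P)\Delta(s_P)$. Put
\[
Y_P:=C_P^{-1}P,\qquad M_{PQ}:=C_P^{-1}G(P)C_Q\in SL_2(R).
\]
We have $\Phi(x_P)^{-1}x=1+O(\ell)$ on $P$. Hence $Y_P\subset(0,\infty)$, and $\log Y_P$ lies within $\kappa_1\ell$ of $s_P$, for a constant $\kappa_1=O(1)$. For a transition $(P,Q)$, the matrix
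\[
M_{PQ}^\circ:=\Delta(s_Q)M_{PQ}\Delta(-s_Q)
\]
is as close as we wish to $\Delta(s_Q-s_P)\Phi(x_P)^{-1}G(P)\Phi(x_Q)$. It therefore lies in $\Omega_0$ when $\ell$ is small. In particular $M_{PQ}\in\Omega$.

\medskip\noindent\emph{Step 2: separating the states.}
To a positive factorization $(x_0,\dots,x_n)$ of $M_{PQ}$ we attach $n$ \emph{marks}, the numbers
\[
\log[x_j;x_{j+1},\dots,x_n,e^{s_Q}]\qquad(1\le j\le n).
\]
We also count each $s_P$ as a mark. We claim that one positive factorization over $R$ can be chosen for each transition, so that any two marks are more than $2\kappa_1\ell$ apart.

The $s_P$ are this far apart when $\xi$ is small. We now treat the transitions one at a time. Let $(x_j(t))_j$ be the path that Lemma \ref{path} gives for $M_{PQ}^\circ$. Since $\Delta(-s)\dg x\Delta(-s)=\dg{e^sx}$, the numbers $e^{(-1)^js_Q}x_j(t)$ form a positive factorization of $M_{PQ}$. Its marks are
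\begin{equation}\label{marks}
(-1)^js_Q+f_j(t),
\end{equation}
and their absolute values lie within $\kappa$ of $s_Q$. We keep the marks finally chosen within $1$ of values of this form.

An earlier mark that comes within $2\kappa_1\ell$ of \eqref{marks} must then belong to a cell or transition on which $\tau=\tau(Q)+O(1)$. There are $O(\xi/\ell)$ such marks. Since $|f_j'|\ge1/\kappa$, each of them excludes a set of $t$ of measure $O(\ell)$. Since $|f_i'-f_j'|\ge1/\kappa$, keeping the new marks apart from one another excludes a further set of measure $O(\ell)$. The total is $O(\xi+\ell)$, which is less than $1$ for small $\xi$ and $\ell$. So some $t$ satisfies all the required strict inequalities. By Proposition \ref{dense}, a nearby positive factorization over $R$ satisfies them too. This proves the claim.

\medskip\noindent\emph{Step 3: the integer part.}
Let $(x_j^{PQ})_j$ be the chosen factorizations, and put
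\[
Y_{PQ,j}:=\dg{x_j^{PQ}}\cdots\dg{x_n^{PQ}}\,Y_Q\qquad(1\le j\le n).
\]
For $x>0$, the map $y\mapsto x+1/y$ does not increase distances in the coordinate $\log y$. So $\log Y_{PQ,j}$ lies within $\kappa_1\ell$ of its mark. The intervals $Y_P$ and $Y_{PQ,j}$ are therefore pairwise disjoint. Let $Y$ be their union, and define
\[
\fl y:=\begin{cases}
x_0^{PQ}&\text{if }y\in C_P^{-1}(P\cap S^{-1}Q),\\
x_j^{PQ}&\text{if }y\in Y_{PQ,j}.
\end{cases}
\]
Put $Ty:=1/(y-\fl y)$. The map $T$ sends $Y_{PQ,j}$ onto $Y_{PQ,j+1}$ for $j<n$, and $Y_{PQ,n}$ onto $Y_Q$. For $x\in P\cap S^{-1}Q$ we have $C_P^{-1}x=M_{PQ}C_Q^{-1}Sx$. Hence $T(C_P^{-1}x)\in Y_{PQ,1}$ and
\begin{equation}\label{conj}
T^{n+1}(C_P^{-1}x)=C_Q^{-1}Sx.
\end{equation}
Thus $T$ maps $Y$ to itself. Its first return to $\bigcup_PY_P$ always takes $n+1$ steps, and \eqref{conj} conjugates the return map to $S$.

\medskip\noindent\emph{Step 4: conclusion.}
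Fix a cell $P_0$. Let $U$ be the interior of $Y_{P_0}$, and replace the embedding by $\theta\mapsto C_{P_0}^{-1}\theta C_{P_0}$. This sends $\OO$ into $M_2(R)$. A point $\alpha\in U$ corresponds to $x=C_{P_0}\alpha\in D$ in the old coordinate.

All $a_j$ and $\alpha_j$ are positive, so the convergents satisfy $|\alpha-p_j/q_j|<1/(q_jq_{j+1})$. If $a_*$ is the least value of $\fl\cdot$, then $q_{j+2}\ge(1+a_*^2)q_j$. This proves (1), for every starting point in $Y$. It follows that $\alpha_j$ and the tail $(a_j,a_{j+1},\dots)$ determine each other. Now (2) and (4) follow from \eqref{conj} and Lemma \ref{formal}.

For the same reason $p=(n+1)l$, where $l$ is the least period of the $S$-orbit of $x$. Take $m$ large, let $S^mx\in P$, and put $j=(n+1)m$. Then
\[
\dg{a_j}\cdots\dg{a_{j+p-1}}=C_P^{-1}B_m(x)^{-1}B_{m+l}(x)C_P.
\]
The matrix $B_m(x)C_P$ sends $\alpha_j$ to $x$ and conjugates this product to $B_{m+l}(x)B_m(x)^{-1}$, which generates $\Gamma_x/\{\pm1\}$. So (3) follows from \eqref{eigen}.
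\end{proof}

\section{Geodesic continued fraction in relative rank one}

Here $\Bbbk$ is $\R$ or $\C$. We use an embedding as in Lemma \ref{field}, and arrange that $cd\ne0$ for every $\mat abcd\in\Gamma\smallsetminus\{\pm1\}$. To do so, take an algebraic integer $\vartheta\in\Bbbk$ of degree at least three over $E$. No element of $\Gamma\smallsetminus\{\pm1\}$ sends $0$ or $1/\vartheta$ to $1/\vartheta$. So it suffices to adjoin $\vartheta$ to $E$ and to replace each $\gamma$ by $h^{-1}\gamma h$, where $h=\mat10\vartheta1$.

\subsection{The algorithm}

For $N>1$ put
\[
W:=\{(x,y)\in\Bbbk^2\mid 1/N<|x|<N,\ 1/N<|y|<N,\ |x-y|>1/N\},
\]
and let $\Sigma$ be the set of $\sigma\in SL_2(\Bbbk)$ with $\|\sigma\|<N$ and $(\sigma\infty,\sigma0)\in W$. Any two points of $\PP(\Bbbk)$ can be moved off $\{0,\infty\}$ by one element of $\Gamma$, since $\Gamma$ is infinite and the stabilizers of $0$ and $\infty$ have infinite index. So the open sets $\Gamma\Sigma$ increase with $N$ and cover $SL_2(\Bbbk)$. By cocompactness, we can fix a \emph{transcendental} $N$ with $\Gamma\Sigma=SL_2(\Bbbk)$.

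Let $\varpi=(\alpha,\beta)$ be a pair of distinct points. Choose $g\in SL_2(\Bbbk)$ with $g\infty=\alpha$ and $g0=\beta$, and let $\mathbf v$ be its first column. Put
\[
\mathcal R(\varpi):=\{B\in\Gamma\mid B^{-1}\varpi\in W\},\qquad t(B):=-\log\|B^{-1}\mathbf v\|,\qquad \mathsf a_t:=\operatorname{diag}(e^t,e^{-t}).
\]
For $B\in\mathcal R(\varpi)$ write
\begin{equation}\label{sigma}
B=g\,\mathsf a_{t(B)}\,\sigma_B^{-1}.
\end{equation}
The first column of $\sigma_B$ has norm one, and $(\sigma_B\infty,\sigma_B0)\in W$. So $\sigma_B$ lies in a fixed compact set. It follows that $B^{-1}B'$ ranges over a finite set, independent of $\varpi$, when $B,B'\in\mathcal R(\varpi)$ and $|t(B)-t(B')|$ is bounded. Moreover, for any real $t$, writing $g\mathsf a_t\in B\Sigma$ gives $B\in\mathcal R(\varpi)$ with $t(B)=t+O(1)$.

The \emph{key} of $B$ is the triple $(t(B),\operatorname{Re}B^{-1}\alpha,\operatorname{Im}B^{-1}\alpha)$. By the last two remarks, the keys of $\mathcal R(\varpi)$, in lexicographic order, are ordered like $\Z$.

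\begin{dfn}
Fix an enumeration of $\Gamma$, and choose any $B_0\in\mathcal R(\varpi)$. Given $B_m$, let $B_{m+1}\in\mathcal R(\varpi)$ have the next key. Among such elements, take the one for which $M_{m+1}:=B_m^{-1}B_{m+1}$ comes first in the enumeration.
\end{dfn}

The matrix $M_{m+1}$ depends only on $B_m^{-1}\varpi$, and lies in a fixed finite set $\mathcal M\subset\Gamma\smallsetminus\{\pm1\}$. The numbers $t(B_m)$ grow at least linearly.

For each $M\in\mathcal M$ we choose a factorization over $R$ with
\begin{equation}\label{near}
|M^{-1}(p_j/q_j)|<\frac1{2N}\qquad(0\le j<n),
\end{equation}
in such a way that all the entries $x_j$ of all these factorizations are distinct. This is possible for the following reason. By Lemma \ref{chain} and Dirichlet's theorem, $q_1,\dots,q_{n-2}$ may range independently over infinite sets of numbers of arbitrarily large absolute value. When they are large, all $p_j/q_j$ with $j<n$ are close to $p_{n-1}/q_{n-1}=M0$, which gives \eqref{near}. The functions \eqref{param} are nonconstant and pairwise different Laurent polynomials. No nonzero Laurent polynomial vanishes on a product of infinite sets, so all coincidences can be avoided.

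Writing the factorizations of $M_1,M_2,\dots$ one after another, we obtain the \emph{expansion} $[a_0;a_1,\dots]$ of $\varpi$. Its partial quotients lie in a fixed finite set of algebraic integers. Put $\alpha_0:=B_0^{-1}\alpha$ and $\alpha_{j+1}:=1/(\alpha_j-a_j)$.

\subsection{Convergence and periodicity}

\begin{thm}\label{geod}
For all $\alpha\ne\beta$ in $\PP(\Bbbk)$ and every choice of $B_0$, the following hold.
\begin{enumerate}[$(1)$]
\item All $\alpha_j$ are finite, and $[a_0;a_1,\dots,a_j]$ tends to $B_0^{-1}\alpha$ exponentially fast.
\item The sequence $(a_j)$ is eventually periodic if and only if $\alpha$ is quadratic.
\item If $p$ is its least period, then $\alpha_{j+1}\cdots\alpha_{j+p}$ is a fundamental unit at $\alpha$ for all large $j$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By \eqref{near}, each convergent in the $m$-th block is $B_0^{-1}B_mz$, with $z=\infty$ or $|z|<1/(2N)$. Such $z$ differs from $B_m^{-1}\alpha$, so no convergent equals $\alpha_0$, and all $\alpha_j$ are finite. It is also bounded away from $B_m^{-1}\beta=\sigma_{B_m}0$. Hence $\sigma_{B_m}^{-1}z$ is bounded away from $0$, and \eqref{sigma} shows that $B_mz\to g\infty=\alpha$ exponentially fast.

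(2), (3) Each partial quotient determines its matrix $M\in\mathcal M$ and its position in the factorization. So the eventual periods of $(a_j)$ are $n+1$ times those of $(M_m)$. If $l'$ is an eventual period of $(M_m)$, then $\gamma':=B_{m+l'}B_m^{-1}$ is independent of large $m$. It fixes $\alpha$, because $B_m\infty\to\alpha$. It is not $\pm1$, because it changes keys. Thus $\alpha$ is quadratic.

Conversely, let $\alpha$ be quadratic. Put $\varpi':=(\alpha,\alpha')$, and use the same vector $\mathbf v$ for both pairs. By \eqref{sigma}, the distance between $B^{-1}\beta$ and $B^{-1}\alpha'$ tends to zero as $t(B)\to\infty$ in $\mathcal R(\varpi)\cup\mathcal R(\varpi')$. The points of $\Gamma\varpi'$ are algebraic and $N$ is transcendental, so none of them lies on $\partial W$. By Lemma \ref{quad} (3), they stay a positive distance from $\partial W$. Hence $\mathcal R(\varpi)$ and $\mathcal R(\varpi')$ have the same elements with $t(B)$ large, and we may assume $\varpi=\varpi'$.

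Now $\Gamma_\alpha$ acts on $\mathcal R(\varpi)$. An element $\gamma$ adds $\log|\rho_\alpha(\gamma)|$ to the first entry of a key and preserves the other two. So the torsion fixes all keys, and a suitable generator modulo torsion shifts them by $l\ge1$ places. The elements $B_m$ and $B_{m+l}$ then satisfy $B_m^{-1}\alpha=B_{m+l}^{-1}\alpha$, and hence $B_m^{-1}\varpi=B_{m+l}^{-1}\varpi$. Thus $l$ is a period of $(M_m)$.

For any eventual period $l'$, the element $\gamma'$ above shifts the keys by $l'$ places, so $l$ divides $l'$. Therefore $l$ is the least period, and $B_{m+l}B_m^{-1}$ generates $\Gamma_\alpha$ modulo torsion. We conclude by \eqref{eigen}.
\end{proof}

\begin{cor}\label{allK}
Let $K/F$ be a quadratic extension of number fields such that the kernel of $N_{K/F}:\OO_K^\times\to\OO_F^\times$ has rank one. Then a generator of this kernel modulo torsion is the product over a least period in Theorem \ref{geod}. If $F$ is totally real, the same holds for Theorem \ref{main}.
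\end{cor}

\begin{proof}
Exactly one archimedean place $v$ of $F$ splits in $K$, and all others are real. Add to these others one or two primes inert in $K$, so as to obtain a set of even cardinality. Let $A$ be ramified exactly at this set. Then $A$ is a division algebra containing $K$ \cite[Chapter 7]{MR}. Take an order $\OO\supset\OO_K$ and a fixed point $\alpha$ of $K$. Replacing $\alpha$ by a $\Gamma$-translate does not change its fundamental units.
\end{proof}

\begin{rmk}
A period gives one unit, so rank one is the whole range in which it can generate the relative units. For $\Bbbk=\C$ we do not obtain a rule depending on $\alpha_j$ alone. The function $\fl\cdot$ of Theorem \ref{main} depends on many choices, and we have not estimated the number of its steps.
\end{rmk}

\section{The case of the $(2,3,7)$-triangle group}

\subsection{An explicit expansion}

The arcs of Section 3 can be found by hand for $\Gamma=\Delta(2,3,7)$. This gives \eqref{explicit}.

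\begin{prop}\label{p237}
For a suitable embedding of $\Delta(2,3,7)$ the following hold. The continued fraction \eqref{explicit} converges to $z$ for every $z\in(1,\varepsilon^2]$. The sequence $(k_j)$ is eventually periodic if and only if $z$ is quadratic, and the matrix of its least period then has a fundamental unit at $z$ as an eigenvalue. Two sequences have a common tail if and only if the two numbers are equivalent.
\end{prop}

\begin{proof}
The group $\Gamma$ is the rotation group of a tiling by regular heptagons with angles $2\pi/3$. Join the midpoints of consecutive sides of each heptagon. This gives a tiling by regular triangles and heptagons, with angles $\theta<\pi/3$ and $\pi-\theta$. The half-turn about each new vertex belongs to $\Gamma$. So the edges form complete geodesics, which we call lines, and two lines pass through each vertex. The edge length $m$ satisfies $\sinh^2(m/2)=\frac14-\sin^2(\pi/7)$. That is, $2\cosh m=\eta+1$ and $e^m=\varepsilon$.

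Place one line on the imaginary axis, with a triangle to its right on the base $[i,i\varepsilon]$, and put $H=(0,\infty)$. Triangles and heptagons alternate along the axis, so $\lambda=\varepsilon^2$. Let $g$ be the half-turn about $i$ followed by the half-turn about the apex $P$ of this triangle. It translates by $2m$ along the line through $i$ and $P$. Hence
\[
g=\mat abbd,\qquad a+d=\eta+1,\qquad b>0,\qquad P=g^{1/2}i.
\]
We have $2\cosh\operatorname{dist}(P,iy)=a/y+dy$, and $P$ is equidistant from $i$ and $i\varepsilon$. So $a=\varepsilon d$, and
\[
d^2=\frac{(\eta+1)^2}{\varepsilon(\eta+3)},\qquad b^2=ad-1=\frac{\eta^{-1}}{\eta+3}.
\]
Write $\gamma_0^kgH=(u_k,v_k)$, and let $\ell_k$ be the line with these endpoints. It is the image of the axis under the half-turn about $\gamma_0^kP$. Consider the heptagon on the axis between the $k$-th and $(k+1)$-st triangles. Its two sides furthest from the axis lie on $\ell_k$ and $\ell_{k+1}$. Thus $u_k<u_{k+1}<v_k<v_{k+1}$, and the sector between these lines that faces the axis has angle $\pi-\theta$. In particular $H$ satisfies Lemma \ref{fill}.

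We claim that every arc $(l,r)\Subset H$ of $\mathcal I$ lies in some $(u_k,v_k)$. Suppose not, and choose $k$ with $u_k\le l<u_{k+1}$. Then $r>v_k$, and by (b) we have $l\ne u_k$ and $r\ne v_{k+1}$.
\begin{itemize}
\item If $r<v_{k+1}$, the line from $l$ to $r$ forms with $\ell_k$ and $\ell_{k+1}$ a triangle with an angle $\pi-\theta$. Its other angles are at least $\theta$, which is impossible.
\item If $r>v_{k+1}$, that line separates the axis from $\ell_{k+1}$ and crosses their common perpendicular. This perpendicular runs through two triangles of the tiling and their common apex. Both lines through the apex meet the axis, so this is impossible too.
\end{itemize}

By the claim, the successor of $H$ at any $x\in(u_0,\lambda u_0]$ is $gH$. Define $S$ on this interval by $x=g\gamma_0^{-k}Sx$, with $k$ chosen so that $Sx$ lies in it again. We have $k\ge0$, since $g^{-1}(\lambda u_0)=0.90\ldots<\lambda u_0=1.36\ldots$. The arcs $B_j(x)H$ form a chain, and each determines $\pm B_j(x)$. So $S$ has the tail property by Lemma \ref{merge}.

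In the coordinate $z=x/u_0=dx/b$, with $z'$ corresponding to $Sx$, the relation becomes
\[
z=1+\frac1{b^2+d^2\lambda^k/z'}.
\]
Its iteration is \eqref{explicit}. The convergents are the endpoints of the arcs of the chain, so they tend to $z$. Thus $(k_j)$ determines $z$, and Lemma \ref{formal} gives the remaining assertions.
\end{proof}

\begin{ex}
The purely periodic sequences $\overline1$, $\overline2$ and $\overline{3,0}$ belong to $z\approx1.781$, $1.226$ and $1.155$. The period matrices $g\gamma_0^{-1}$, $g\gamma_0^{-2}$ and $g\gamma_0^{-3}g$ have traces $\eta+1$, $\eta^2+\eta$ and $2\eta+2$. The last gives the unit $1+\eta+(\eta^2+\eta-1)\sqrt\eta$, which agrees up to sign with \cite[Example 3.6.1]{B}.
\end{ex}

\subsection{The divergence set of Bekki's continued fraction}

We now use the embedding and notation of \cite[Section 3]{B}. So $B_k$ denotes the matrices of Bekki's expansion of the geodesic $\varpi$ from $\beta$ to $\alpha$, and the traditional convergents are $B_0^{-1}B_{k+1}\infty$. He proves that they converge when the digits $3,4$ occur finitely often \cite[Corollary 3.3.4]{B}, and gives an example with $\alpha=0$ in which they do not tend to $\alpha$.

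\begin{prop}\label{div}
For any $\beta$ and $B_0$, the traditional convergents tend to $B_0^{-1}\alpha$ if $\alpha\notin\Delta(2,3,7)\cdot0$, and have no limit otherwise.
\end{prop}

\begin{proof}
In this embedding $0$ is quadratic and $0'=\infty$. By \cite[Theorem 3.3.2]{B}, $B_k0\to\alpha$. By Lemma \ref{quad} (3), the pairs $(B_k0,B_k\infty)$ whose entries are at least a given distance apart take finitely many values. For large $k$, such a pair must have $B_k0=\alpha$. Therefore $B_k\infty\to\alpha$ along the indices with $B_k0\ne\alpha$. This proves the first assertion.

Let $\alpha=\gamma0$. No matrix $B_k^{-1}B_{k+1}=g_7^ig_2$ fixes $\infty$, so none fixes $0$. Hence $B_k0\ne\alpha$ infinitely often, and $\alpha$ is a limit point of $(B_k\infty)$.

Take $\gamma_1\in\Gamma$ with attracting point $0$ and repelling point $\infty$, and put $\delta_m:=\gamma\gamma_1^m$. The geodesics $\delta_m^{-1}\varpi$ end at $0$ and tend to the imaginary axis. That axis enters Bekki's heptagon $\mathcal D$ transversally, at the midpoint $i\sqrt\eta$ of the side $\mathbf e_0$. So for large $m$ the geodesic $\delta_m^{-1}\varpi$ is reduced and contains an interior point $z_m$ of $\mathcal D$.

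The points $\delta_mz_m\in\varpi$ tend to $\alpha$. By \cite[Proposition 3.2.6 and Theorem 3.3.2]{B}, for large $m$ each lies in some $B_k\mathcal D$. By \cite[Lemma 3.2.4 (3)]{B}, an element that keeps a geodesic reduced, and sends one of its points in the interior of $\mathcal D$ into $\mathcal D$, is $\pm1$. Thus $B_k=\pm\delta_m$. Hence $B_k\infty=\gamma\infty\ne\alpha$ infinitely often.
\end{proof}

\end{document}
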